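\documentclass[a4paper]{article}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}

\def\cc{{\mathbb C}}
\def\rr{{\mathbb R}}
\def\zz{{\mathbb Z}}
\def\Ac{{\mathscr A}}
\def\Bc{{\mathscr B}}
\def\Oc{{\mathscr O}}
\def\op{\mathrm{op}}
\def\ch{\mathrm{ch}}
\def\Tr{\mathrm{Tr}}
\def\re{\mathrm{Re}\,}
\def\si{\sigma}
\def\la{\lambda}
\def\Te{\Theta}
\def\res{\mathop{\mathrm{Res}}\limits_{z=0}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\cqfd}{\hfill\rule{1ex}{1ex}}

\begin{document}

\begin{center}
{\bf LOCAL INDEX THEORY FOR TWISTED SPECTRAL TRIPLES:\\ THE RESIDUE COCYCLE}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
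\end{center}
\vskip 0.5cm

\begin{abstract}
We prove a local index formula for twisted spectral triples, a problem raised by Connes and Moscovici. The Chern character of a regular, finitely summable twisted triple with discrete dimension spectrum is represented by an explicit finite sum of residues, in both parities and for poles of any order. As in Perrot's treatment of non-isometric actions, the formula is built on commutators with $\ln|D|$. A variant holds with no assumption on the zeta-functions. Finally we evaluate the formula on a family of triples with exponential spectrum, and deduce that no residue formula free of logarithms can exist.
\end{abstract}

\vskip 0.5cm

\section{Introduction}

In \cite{P16} Perrot computes the indices of operators attached to non-isometric actions of Lie groupoids. He replaces heat kernel methods by a residue formula for the boundary of the operator trace, each term of which contains one commutator with the logarithm of an elliptic operator. For a non-isometric action this commutator has order $0$ instead of $-1$, but the formula never requires it to lower the order. We use this idea to solve a different problem: the extension of the Connes-Moscovici local index formula \cite{CM95} to twisted spectral triples.\\

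Let us describe the problem. A finitely summable spectral triple $(\Ac,H,D)$ produces a trace on $\Ac$ \cite{C89}, which rules out algebras of type III. Connes and Moscovici \cite{CM08} removed this obstruction by requiring instead the boundedness of the twisted commutators
$$
[D,a]_\si = Da-\si(a)D\ ,
$$
where $\si$ is an automorphism of $\Ac$. They showed that such a triple still has a Chern character in ordinary periodic cyclic cohomology, treated the codimension one example, and left open the representation of this character by residues in general. Moscovici \cite{M} proposed an Ansatz, obtained by twisting the commutators in the formula of \cite{CM95}, and proved it for twists by scaling automorphisms. Ponge and Wang \cite{PW} treated conformal diffeomorphism groups by reduction to an invariant metric, and Matassa and Yuncken \cite{MY} built the twisted pseudodifferential calculus. Then Goffeng, Mesland and Rennie \cite{GMR} found regular twisted triples with non-zero index on which the Ansatz vanishes identically. To our knowledge no general formula has been established since.\\

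There are two obstacles. First, the usual proofs expand in ordinary commutators with $D$, and the expansion stops because each of them gains one order. This fails when $\si\neq\mathrm{id}$. Second, moving $|D|^{-z}$ past an operator produces a Taylor series in $z$ whose terms all have the \emph{same} order. The remainder is never trace-class, so the continuation of its zeta-function is not apparent. Perrot's idea avoids the first obstacle, and an argument of Hartogs type removes the second.

Put $F=D|D|^{-1}$, and let $\gamma$ be the grading ($\gamma=1$ in the odd case). In the even case we let $a\in\Ac$ act on the negative part of $H$ through $|D|^{-1}\si(a)|D|$. Write
$$
da=[F,a]\ ,\qquad \delta(X)=[\ln|D|,X]\ ,\qquad \tau_k(X)=\res z^k\,\Tr(X|D|^{-z})\ ,
$$
and define rational constants by $c_0=1$, $c_1=1/2$, $c_{n+2}=c_n/(2n+2)$. Our main result reads as follows for twisted triples.\\

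\noindent{\bf Theorem \ref{tloc}} {\it Let $(\Ac,H,D,\si)$ be a regular $p$-summable twisted spectral triple with discrete dimension spectrum. Its Chern character is represented by the $(b+B)$-cocycle $(\varphi_n)$, with $n\leq p+1$ of the parity of the triple, given by $\varphi_0(a)=\tau_{-1}(\gamma a)$ and, for $n\geq 1$, by the finite sums
\begin{multline*}
\varphi_n(a_0,\ldots,a_n)=c_n\sum_{k\geq 1}\frac{(-1)^{k-1}}{k!}\,\tau_{k-1}\Big((-1)^{n-1}\gamma F a_0\,da_1\ldots da_{n-1}\,\delta^k(a_n)\\
-\sum_{j=0}^{n-1}(-1)^{n(j+1)}\frac{j+1}{2n+2}\,\gamma F\,da_{j+1}\ldots da_n\,da_0\ldots da_{j-1}\,\delta^k(da_j)\Big)\ .
\end{multline*}}

\noindent No condition is put on $\si$. It need not belong to a one-parameter group of automorphisms of $\Ac$, and the residues need not be $\si$-invariant. In the even case the formula can be written with the operators $D^{-1}[D,a]_\si$ (Corollary \ref{ceven}). The component $\varphi_0$ is a finite part rather than a residue, exactly as in \cite{CM95}. We only consider operators $D$ with compact resolvent.

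Our definition of the dimension spectrum allows conjugation by the imaginary powers of $|D|$. For twists of scaling type, and in particular for ordinary triples, integer powers suffice (Proposition \ref{pscal}). If nothing at all is assumed about the zeta-functions, the index is still the residue of an explicit sum of them (Corollary \ref{cgen}), as was shown for ordinary triples in \cite{CPRS}. Finally the logarithm is unavoidable: by Theorem \ref{tlog}, no finite combination of residues built from $F$, powers of $|D|$ and powers of $\si$ computes the index of all twisted triples.\\

The algebraic part of our argument follows known lines. The cochains which relate the Chern characters in different degrees are due to Connes \cite{C85}. The use of the logarithmic cocycle of Radul \cite{Ra} as a boundary of the trace goes back to Nistor \cite{N}. For untwisted triples, local formulas were derived by renormalizing such cochains by Perrot \cite{P10}, and by excision by Rodsphon \cite{Ro}. What is new here is the analysis which makes this method work when $\delta$ does not lower the order, together with the resulting formula and Theorem \ref{tlog}.\\

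The paper is arranged as follows. Section \ref{swei} attaches a weighted Fredholm module to any regular twisted triple. Section \ref{stra} transgresses its Chern character to a cochain with values in holomorphic functions. Theorem \ref{tloc} is proved in section \ref{sdim}, and section \ref{ssca} specializes it to twists of scaling type. Section \ref{sshi} contains the example and Theorem \ref{tlog}.

\section{Weighted Fredholm modules}\label{swei}

Let $Q$ be a positive selfadjoint operator on a Hilbert space $H$, with bounded inverse, such that $\Tr(Q^{-p})<\infty$ for some $p>0$. Put $H^\infty=\bigcap_k\mathrm{Dom}\,Q^k$. We denote by $\op^r$ the space of linear maps $X:H^\infty\to H^\infty$ for which all the norms
$$
\|X\|_{r,s}=\|Q^{s-r}XQ^{-s}\|\ ,\qquad s\in\rr\ ,
$$
are finite. By the three lines theorem $\|X\|_{r,s}$ is log-convex in $s$. Hence it is enough to test integers $s$, and the norms are locally bounded in $s$. One has $\op^r\op^{r'}\subset\op^{r+r'}$. For $w,z\in\cc$ we set
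$$
\Te^w(X)=Q^wXQ^{-w}\ ,\qquad \delta(X)=[\ln Q,X]\ ,\qquad \delta_z(X)=\frac{X-\Te^{-z}(X)}{z}\ .
$$

\begin{lemma}\label{lhol}
For $X\in\op^r$, the functions $w\mapsto\Te^w(X)$ and $z\mapsto\delta_z(X)$ are entire with values in $\op^r$, and $\delta^k(X)=\partial_w^k\Te^w(X)|_{w=0}$ belongs to $\op^r$. If $X(z)$ is entire with values in $\op^r$, then $\Tr(X(z)Q^{-z})$ is holomorphic for $\re z>p+r$.
\end{lemma}
{\it Proof:} The norm $\|\Te^w(X)\|_{r,s}=\|X\|_{r,s+\re w}$ is locally bounded in $w$. The matrix entries of $\Te^w(X)$ in an eigenbasis of $Q$ are entire. Hence $\Te^w(X)$ is holomorphic for each norm, which gives the first assertions. For the last one, write $X(z)Q^{-z}=(X(z)Q^{-r})Q^{r-z}$. The first factor is holomorphic in operator norm, and the second in trace norm. \cqfd

\begin{definition}
A \emph{weighted Fredholm module} over a unital algebra $\Ac$ consists of $(H,Q)$ as above, a selfadjoint involution $F$ commuting with $Q$, and a unital homomorphism $\pi:\Ac\to\op^0$ such that $da:=[F,\pi(a)]\in\op^{-1}$ for all $a\in\Ac$. It is \emph{even} if there is a grading $\gamma$ which commutes with $Q$ and $\pi(\Ac)$ and anticommutes with $F$. Otherwise it is \emph{odd} and we set $\gamma=1$.
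\end{definition}

We work with the $(b+B)$-complex of normalized cochains. On an $n$-cochain the cyclic permutation is $(\la\phi)(a_0,\ldots,a_n)=(-1)^n\phi(a_n,a_0,\ldots,a_{n-1})$, and for an $(n+1)$-cochain $\psi$ one has $B\psi=\sum_{j=0}^n\la^j\psi(1,\cdot,\ldots,\cdot)$. Let $N>p+1$ have the parity of the module. The cocycle
\be
\ch_N(a_0,\ldots,a_N)=\frac{c_N}{2}\,\Tr(\gamma F\,da_0\ldots da_N) \label{chern}
\ee
represents the \emph{Chern character} in $HP^\bullet(\Ac)$, and its class does not depend on $N$ \cite{C85}. Its pairing with an idempotent $e$ is the index of $\pi(e)F\pi(e)$ from $\pi(e)H_+$ to $\pi(e)H_-$. Its pairing with an invertible $u$ is minus the index of the compression of $\pi(u)$ to the range of $(1+F)/2$.

\begin{definition}
A $p$-summable \emph{twisted spectral triple} $(\Ac,H,D,\si)$ consists of a unital algebra $\Ac$ of bounded operators on $H$, an automorphism $\si$ of $\Ac$, and an invertible selfadjoint operator $D$ with $\Tr(|D|^{-p})<\infty$, such that $\Ac$ preserves $\mathrm{Dom}\,D$ and each $[D,a]_\si$ is bounded. In the even case a grading commutes with $\Ac$ and anticommutes with $D$. The triple is \emph{regular} if, with respect to $Q=|D|$, the operators $a$ and $[D,a]_\si$ belong to $\op^0$, as well as $[|D|,a]_\si$ in the odd case.
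\end{definition}

This is implied by the usual notion of regularity \cite{M,MY}. The latter places $\Ac$ and $[D,\Ac]_\si$ in an algebra of bounded operators on $H^\infty$ to which $\si$ extends bijectively, and which is stable under $\nabla(X)=|D|X-\si(X)|D|$. The identities $\Te(X)=\si(X)+\nabla(X)Q^{-1}$ and $\Te^{-1}(\si(X))=X-Q^{-1}\nabla(X)$ then show by induction that $\Te^k(X)$ is bounded for all $k\in\zz$.

The invertibility of $D$ is the standard normalization. If $D$ has a kernel, take $D\oplus(-D)$ with the opposite grading on the second summand, and add the finite rank operator exchanging the two kernels. Then let $\Ac$ act by zero on the second summand and adjoin a unit.

\begin{lemma}\label{ltw}
A regular twisted triple defines a weighted Fredholm module with $Q=|D|$ and $F=D|D|^{-1}$. In the odd case $\pi(a)=a$. In the even case $\pi(a)$ is $a$ on $H_+$ and $|D|^{-1}\si(a)|D|$ on $H_-$.
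\end{lemma}
{\it Proof:} In the odd case $[F,a]=|D|^{-1}\big([D,a]_\si-[|D|,a]_\si F\big)\in\op^{-1}$. In the even case identify $H_-$ with $H_+$ by $F$, and consider on $H_+$ the operators
$$
\bar a=D^{-1}\si(a)D\ ,\qquad q(a)=a-\bar a=D^{-1}[D,a]_\si\in\op^{-1}\ .
$$
Then one has
\be
\pi(a)=\begin{pmatrix}a&0\\0&\bar a\end{pmatrix},\qquad da=q(a)J\ ,\qquad \gamma F=-J\ ,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}, \label{mat}
\ee
which proves the claim. \cqfd\\

The Chern character of the triple is by definition that of this module. In the even case (\ref{mat}) shows that $\ch_N$ is $(-1)^{N/2}c_N\Tr_{H_+}(q(a_0)\ldots q(a_N))$. Up to normalization this is the cocycle of \cite{CM08} which computes the index of $\si(e)De$ on $eH_+$. If $[|D|,a]_\si\in\op^0$ one may also take $\pi(a)=a$ in the even case, and our results apply to this module as well.

The next proposition shows how general the setting is. It is a variant of the lifting constructions of \cite{C89,K,GMR}, and is not needed for the main theorem.

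\begin{proposition}\label{plift}
Let $(H,F)$ be a finitely summable Fredholm module, with $H$ separable, $F=F^*$ and $F^2=1$, over a finitely generated unital $*$-algebra $\Ac$ of operators. Then $F$ is the sign of a regular, finitely summable twisted triple over an algebra containing $\Ac$.
\end{proposition}
{\it Proof:} Let $S=S^*$ be a finite generating set. The singular values of the operators $[F,s]$, $s\in S$, decay like a negative power of their rank. Hence there are a constant $C$ and subspaces $E_k$, $k\geq 1$, with dense span and $\dim E_k\leq C^k$, such that the compression of each $[F,s]$ from the left to $E_k^\perp$ has norm at most $C2^{-k}$. Put $V_0=0$, and let $V_k$ be the smallest subspace stable under $F$ and $\gamma$ which contains $V_{k-1}+SV_{k-1}+E_k$. Its dimension grows at most exponentially.

Let $P_k$ be the projection onto $V_k\ominus V_{k-1}$ and $Q=\sum_k2^kP_k$. Then $Q$ commutes with $F$ and $\gamma$, and some power of $Q^{-1}$ is trace-class. Since $S=S^*$, the operators $s$ and $[F,s]$ are tridiagonal with respect to the $P_k$. Moreover $\|P_k[F,s]\|=O(2^{-k})$. Thus $s\in\op^0$ and $[F,s]\in\op^{-1}$. Take $D=FQ$, and $\si=\Te$ on the algebra generated by the $\Te^k(\Ac)$, $k\in\zz$. Then $[|D|,a]_\si=0$ and $[D,a]_\si=[F,\si(a)]Q\in\op^0$. \cqfd

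\section{Transgression}\label{stra}

From now on we fix a weighted Fredholm module and write $a$ for $\pi(a)$. \emph{The integers $n$ and $N$ always have the parity of the module.} For $X,Y\in\op^0$ and $\re z>p$, put
$$
\langle X,Y\rangle_z=\Tr\big(X\,\delta_z(Y)\,Q^{-z}\big)\ .
$$
Since $Q^{-z}Y=\Te^{-z}(Y)Q^{-z}$, the cyclicity of the trace gives
\be
\Tr\big([X,Y]\,Q^{-z}\big)=z\,\langle X,Y\rangle_z\ . \label{anom}
\ee
By Lemma \ref{lhol}, $\langle X,Y\rangle_z$ is holomorphic for $\re z>p+r+r'$ when $X\in\op^r$ and $Y\in\op^{r'}$. Thus its singularity at $z=0$ depends only on $X$ and $Y$ modulo operators of order less than $-p$. This is the sense in which our formulas are local.

Let $\Oc$ be the space of holomorphic functions on $\re z>p$. We define normalized cochains with values in $\Oc$, the last three for $n\geq 1$:
\begin{align*}
\chi_n(a_0,\ldots,a_n)&=\tfrac12\,\Tr(\gamma F\,da_0\ldots da_n\,Q^{-z})\ ,\\
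\psi_{n-1}(a_0,\ldots,a_{n-1})&=\Tr(\gamma F\,a_0\,da_1\ldots da_{n-1}\,Q^{-z})\ ,\\
\alpha_n(a_0,\ldots,a_n)&=\langle\gamma F\,a_0\,da_1\ldots da_{n-1}\,,\,a_n\rangle_z\ ,\\
\beta_n(a_0,\ldots,a_n)&=\tfrac12\,\langle\gamma F\,da_0\ldots da_{n-1}\,,\,da_n\rangle_z\ .
\end{align*}

\begin{lemma}\label{lid}
One has $B\psi_{n+1}=2\sum_{j=0}^n\la^j\chi_n$, and $\chi_0(a)=\Tr(\gamma aQ^{-z})$ in the even case. For $n\geq 1$,
$$
(1-\la)\chi_n=z\beta_n\ ,\qquad b\psi_{n-1}=(-1)^{n-1}z\alpha_n-\la\chi_n\ .
$$
\end{lemma}
{\it Proof:} The first identity follows from $\psi_{n+1}(1,a_0,\ldots,a_n)=2\chi_n(a_0,\ldots,a_n)$. Next, $F$ commutes with $Q$ and $F\gamma F=(-1)^{n+1}\gamma$. Hence for any $X\in\op^0$,
\be
\Tr(\gamma XQ^{-z})=\tfrac12\,\Tr\big(\gamma F\,(FX-(-1)^nXF)\,Q^{-z}\big)\ . \label{half}
\ee
Taking $X=a$ gives the value of $\chi_0$.

The operator $da$ anticommutes with $F$, so $\gamma F\,da=(-1)^n da\,\gamma F$. Therefore
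$$
(\la\chi_n)(a_0,\ldots,a_n)=\tfrac12\,\Tr(da_n\,\gamma F\,da_0\ldots da_{n-1}\,Q^{-z})\ ,
$$
and $(1-\la)\chi_n=z\beta_n$ follows from (\ref{anom}).

Finally put $\omega=a_0\,da_1\ldots da_{n-1}$. By the Leibniz rule the sum defining $b\psi_{n-1}$ telescopes to
\begin{align*}
b\psi_{n-1}(a_0,\ldots,a_n)&=(-1)^{n-1}\Tr\big(\gamma(F\omega a_n-Fa_n\omega)Q^{-z}\big)\\
&=(-1)^{n-1}\Tr\big([\gamma F\omega,a_n]Q^{-z}\big)+(-1)^n\Tr(\gamma\,da_n\,\omega\,Q^{-z})\ .
\end{align*}
The first term is $(-1)^{n-1}z\alpha_n$ by (\ref{anom}). For $X=da_n\,\omega$ one has
$$
FX-(-1)^nXF=-da_n\,da_0\ldots da_{n-1}\ .
$$
By (\ref{half}) the second term is thus $-(-1)^n\chi_n(a_n,a_0,\ldots,a_{n-1})$, that is, $-\la\chi_n$. \cqfd\\

Now set $\Phi_0=z^{-1}\chi_0$ in the even case, and for $n\geq 1$
\be
\Phi_n=c_n\Big((-1)^{n-1}\alpha_n-\sum_{i=1}^n\frac{n+1-i}{n+1}\,\la^i\beta_n\Big)\ . \label{Phi}
\ee
Counting the factors $da$ shows that $\alpha_n$, $\beta_n$, $\chi_n$ and $\Phi_n$ are holomorphic on the half-plane $\re z>p+1-n$, for $n\geq 1$.

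\begin{theorem}\label{ttra}
Let $N>p+1$ and $\Psi=\sum_{1\leq n\leq N}c_n\psi_{n-1}$. Then
$$
\sum_{n<N}\Phi_n=\frac1z\,\ch_N+\frac1z\,(b+B)\Psi+h\ ,
$$
where the $N$-cochain $h$ is holomorphic on the half-plane $\re z>p+1-N$, which contains $0$.
\end{theorem}
{\it Proof:} The component of $(b+B)\Psi$ in degree $0$ is $c_2B\psi_1=\chi_0=z\Phi_0$. In degree $1\leq n<N$, Lemma \ref{lid} and the relation $2c_{n+2}=c_n/(n+1)$ give
$$
c_n\,b\psi_{n-1}+c_{n+2}\,B\psi_{n+1}=c_n\Big((-1)^{n-1}z\alpha_n+\frac{1}{n+1}\sum_{j=0}^n(\la^j-\la)\chi_n\Big)\ .
$$
Since $\la^{n+1}=1$ on $n$-cochains,
$$
\sum_{j=0}^n(\la^j-\la)=\sum_{j=2}^{n+1}(\la^j-\la)=-\sum_{i=1}^n(n+1-i)\,\la^i(1-\la)\ .
$$
As $(1-\la)\chi_n=z\beta_n$, this component equals $z\Phi_n$. In degree $N$ there remains
$$
c_N\,b\psi_{N-1}=-c_N\chi_N+zc_N\big(\beta_N+(-1)^{N-1}\alpha_N\big)\ .
$$
The cochains $\chi_N$, $\alpha_N$, $\beta_N$ are holomorphic for $\re z>p+1-N$, and the value of $c_N\chi_N$ at $z=0$ is $\ch_N$. Dividing by $z$ gives the result. \cqfd\\

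Consider the functions in $\Oc$ which extend holomorphically to the complement of a closed discrete set in some half-plane $\re z>-\varepsilon$. Such a complement is connected, so the residue at $0$ is a well-defined linear functional on this subspace. We call \emph{generalized residue} any linear extension $R$ of it to $\Oc$.

\begin{corollary}\label{cgen}
For any weighted Fredholm module, hence for any regular finitely summable twisted triple, the following hold.\\
i) For every generalized residue $R$, the cochain $(R\circ\Phi_n)_n$ vanishes in degrees $n>p+1$ and is a $(b+B)$-cocycle representing the Chern character.\\
ii) Let $x=(x_n)$ be a periodic cyclic cycle over $\Ac$, for instance the character of a $K$-theory class, and let $N>p+1$. The function $\sum_{n<N}\Phi_n(x_n)$ extends meromorphically to $\re z>p+1-N$. Its only possible pole is a simple one at $0$, with residue $\langle\ch,x\rangle$.
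\end{corollary}
{\it Proof:} For $n>p+1$ the values of $\Phi_n$ are holomorphic on a half-plane containing $0$, so $R$ kills them. Being linear, $R$ commutes with $b$ and $B$. Applying it to Theorem \ref{ttra} gives $\sum_nR\circ\Phi_n=\ch_N+(b+B)R(z^{-1}\Psi)$. For ii), evaluate the same theorem on $x$, which annihilates coboundaries. \cqfd

\section{Dimension spectrum}\label{sdim}

It remains to express the residue of $\langle X,Y\rangle_z$ through the zeta-functions $\zeta_X(z)=\Tr(XQ^{-z})$ of fixed operators. Let $\Bc\subset\op^0$ be the algebra generated by $F$, $\gamma$ and the operators $\Te^{it}(a)$, for $a\in\Ac$ and $t\in\rr$. It is stable under every $\Te^{it}$.

\begin{definition}\label{ddim}
The module has \emph{discrete dimension spectrum} if there are $\varepsilon>0$ and a closed discrete subset $\mathrm{Sd}$ of the half-plane $\re z>-\varepsilon$ with the following property. For every $X\in\Bc$, the function $\zeta_X$ extends holomorphically to the complement of $\mathrm{Sd}$ in this half-plane, with at most a pole at $0$. The dimension spectrum is \emph{simple} if these poles at $0$ have order at most one.
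\end{definition}

The definition asks for no continuity in $X$, no growth estimate, and no uniform bound on the order of the poles. Nor does it mention the operators $\delta^k(a)$. All that is needed will follow from the next lemma, which is a special case of Siciak's cross theorem \cite{S}. We include its short proof.

\begin{lemma}\label{lhar}
Let $U\subset\cc$ be a connected open set and $V\subset U$ a non-empty open subset. Let $f$ be holomorphic on $\cc\times V$, and assume that for every $t\in\rr$ the function $f(it,\cdot)$ extends to a holomorphic function $f_t$ on $U$. Then $f$ extends holomorphically to $\cc\times U$.
\end{lemma}
{\it Proof:} Call an open set $W\subset U$ good if some holomorphic function on $\cc\times W$ takes the value $f_t(z)$ at each point $(it,z)$. Such a function is unique, by the identity theorem in the first variable. Hence there is a largest good set $U'\supset V$, and we still denote the function by $f$. Let $z_0\in U'$. Take discs centred at $z_0$, of radius $r$ in $U'$ and of radius $r_1$ in $U$. We show that the second disc is good. This implies that $U'$ is closed in $U$, hence equal to $U$.

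Expand $f(w,z)=\sum_kg_k(w)(z-z_0)^k$, with $g_k$ entire, and put $u_k=\frac1k\ln|g_k|$. By the Cauchy estimates these subharmonic functions are locally uniformly bounded above. Their upper limit $u$ satisfies $u\leq-\ln r$ on $\cc$, and $u\leq-\ln r_1$ on $i\rr$. We now use three standard facts of potential theory \cite[Ch.~2 and 3]{R}.
\begin{itemize}
\item The upper semicontinuous regularization $u^*$ is subharmonic (possibly $-\infty$), and equals $u$ outside a polar set.
\item A subharmonic function on $\cc$ which is bounded above is constant.
\item (Hartogs) If $u\leq M$ everywhere, then for every compact set $K$ and every $\eta>0$ one has $u_k\leq M+\eta$ on $K$ for large $k$.
\end{itemize}
By the first two facts $u^*$ is constant. Since a line is not polar, this constant is at most $-\ln r_1$. By the third fact the series converges locally uniformly for $w\in\cc$ and $|z-z_0|<r_1$. At $w=it$ it is the Taylor series of $f_t$. \cqfd

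\begin{proposition}\label{prad}
Assume that the dimension spectrum is discrete, and let $X,Y\in\Bc$. The zeta-functions of the operators $X\delta^k(Y)$, and the function $\langle X,Y\rangle_z$, extend as in Definition \ref{ddim}. The poles at $0$ of these zeta-functions have order bounded independently of $k$, and
\be
\res\,\langle X,Y\rangle_z=\sum_{k\geq1}\frac{(-1)^{k-1}}{k!}\,\tau_{k-1}\big(X\delta^k(Y)\big)\ , \label{radul}
\ee
where $\tau_k(X)=\res z^k\zeta_X(z)$. The sum is finite. It reduces to $\tau_0(X\delta(Y))$ if the dimension spectrum is simple.
\end{proposition}
{\it Proof:} Let $U$ be the complement of $\mathrm{Sd}\cup\{0\}$ in the half-plane $\re z>-\varepsilon$. By Lemma \ref{lhol} the function
$$
Z(w,z)=\Tr\big(X\,\Te^w(Y)\,Q^{-z}\big)
$$
is holomorphic for $w\in\cc$ and $\re z>p$. For real $t$ the operator $X\Te^{it}(Y)$ lies in $\Bc$, so $Z(it,\cdot)$ extends to $U$. By Lemma \ref{lhar}, $Z$ extends holomorphically to $\cc\times U$. This continues the functions
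$$
\zeta_{X\delta^k(Y)}(z)=\partial_w^kZ(0,z)\ ,\qquad \langle X,Y\rangle_z=\frac{Z(0,z)-Z(-z,z)}{z}\ .
$$
Write the Laurent expansion $Z(w,z)=\sum_{j\in\zz}Z_j(w)z^j$ at $z=0$. Its coefficients are entire. For each real $t$ there is an integer $m(t)\geq0$ such that $Z_j(it)=0$ for all $j<-m(t)$. Some value $m$ is taken for uncountably many $t$. An uncountable subset of $\rr$ has an accumulation point, so $Z_j$ vanishes identically for $j<-m$. In the simple case we may take $m=1$.

Thus $z^mZ(w,z)$ is holomorphic near $\cc\times\{0\}$, which bounds the order of the poles. Taylor's formula in $w$ now gives, near $z=0$,
$$
\langle X,Y\rangle_z=\sum_{k=1}^m\frac{(-z)^{k-1}}{k!}\,\partial_w^kZ(0,z)+\mbox{(a holomorphic function)}\ .
$$
Taking residues yields (\ref{radul}), whose terms with $k>m$ vanish. \cqfd

\begin{theorem}\label{tloc}
Consider a weighted Fredholm module with discrete dimension spectrum, for instance the module of a regular twisted triple with this property. Its Chern character is represented by the $(b+B)$-cocycle $(\varphi_n)_{n\leq p+1}$ given by $\varphi_0(a)=\tau_{-1}(\gamma a)$ and, for $n\geq1$, by the finite sums
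\begin{multline*}
\varphi_n(a_0,\ldots,a_n)=c_n\sum_{k\geq 1}\frac{(-1)^{k-1}}{k!}\,\tau_{k-1}\Big((-1)^{n-1}\gamma F a_0\,da_1\ldots da_{n-1}\,\delta^k(a_n)\\
-\sum_{j=0}^{n-1}(-1)^{n(j+1)}\frac{j+1}{2n+2}\,\gamma F\,da_{j+1}\ldots da_n\,da_0\ldots da_{j-1}\,\delta^k(da_j)\Big)\ .
\end{multline*}
If the dimension spectrum is simple, only $k=1$ contributes.
\end{theorem}
{\it Proof:} By Proposition \ref{prad}, any generalized residue coincides on the values of $\Phi_n$ with the ordinary residue at $0$. Hence $\varphi_n=\res\Phi_n$ represents the Chern character, by Corollary \ref{cgen}. In (\ref{Phi}) put $j=n-i$. Then
$$
(\la^i\beta_n)(a_0,\ldots,a_n)=(-1)^{n(j+1)}\beta_n(a_{j+1},\ldots,a_n,a_0,\ldots,a_j)\ ,
$$
and (\ref{radul}) gives the formula. \cqfd

\begin{corollary}\label{ceven}
Let $(\Ac,H,D,\si)$ be an even regular twisted triple with discrete dimension spectrum. On $H_+$ put $q_i=D^{-1}[D,a_i]_\si$ and $\bar a_i=D^{-1}\si(a_i)D$. Let $\rho(X,Y)$ be the right-hand side of (\ref{radul}), with traces taken on $H_+$. Then for $n\geq2$,
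\begin{multline*}
\varphi_n(a_0,\ldots,a_n)=(-1)^{n/2}c_n\Big(\rho(\bar a_0q_1\ldots q_{n-1},a_n)+\rho(a_0q_1\ldots q_{n-1},\bar a_n)\\
-\sum_{j=0}^{n-1}\frac{j+1}{n+1}\,\rho(q_{j+1}\ldots q_nq_0\ldots q_{j-1},q_j)\Big)\ .
\end{multline*}
\end{corollary}
{\it Proof:} Substitute (\ref{mat}) in Theorem \ref{tloc}, using $J^2=-1$ and $J\,\mathrm{diag}(a,\bar a)=\mathrm{diag}(\bar a,a)\,J$. \cqfd

\begin{example}\textup{Let a group $\Gamma$ act on a closed spin manifold $M$ by conformal transformations which lift to the spinors. This includes the groups of orientation-preserving diffeomorphisms of the circle. The Dirac operator defines a twisted triple over $C^\infty(M)\rtimes\Gamma$ \cite{CM08,M}. If $U_g$ is the unitary implementing $g\in\Gamma$, the twisted commutators of $fU_g$ with $D$ and $|D|$ have the form $PU_g$, with $P$ a classical pseudodifferential operator of order $0$. So the triple is regular, and Corollary \ref{cgen} applies with no condition on the action. The elements of $\Bc$ are also sums of such operators $PU_g$. When the fixed points of each $g$ are non-degenerate in the sense of \cite[\S2]{P16}, their zeta-functions are meromorphic with simple poles, and the residues are integrals over the cosphere bundles of the fixed submanifolds \cite[Prop.~5.3]{P14}. Theorem \ref{tloc} then applies with $k=1$ only.}
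\end{example}

\section{Twists of scaling type}\label{ssca}

We now show that imaginary powers can be omitted from Definition \ref{ddim} when the twist is algebraic modulo lower order terms. Let $\Bc_0$ be the algebra generated by $F$, $\gamma$ and the operators $\Te^k(a)$, for integers $k\geq0$.

\begin{lemma}\label{lschur}
Let $Y\in\op^0$, and let $P$ be a polynomial with positive real roots such that $P(\Te)Y\in\op^{-M}$. Let $r_w$ be the polynomial of degree less than $\deg P$ which interpolates $y\mapsto y^w$ at the roots of $P$, counted with multiplicity. Then, modulo $\op^{-M}$,
$$
\Te^w(Y)\equiv r_w(\Te)Y\ ,\qquad \delta^k(Y)\equiv\big(\partial_w^kr_w|_{w=0}\big)(\Te)\,Y\ .
$$
\end{lemma}
{\it Proof:} The function $g(x)=(e^{wx}-r_w(e^x))/P(e^x)$ is smooth on $\rr$. Since $P(0)\neq0$, it has at most exponential growth, as do its first two derivatives. For $L$ large, the function $g(x)/(e^{Lx}+e^{-Lx})$ and its second derivative are therefore integrable. Hence this function can be written $\int v(t)e^{itx}dt$ with $v\in L^1(\rr)$. The maps $\Te^{it}$ preserve each norm of $\op^{-M}$, so the integral
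$$
\int v(t)\,\Te^{it}(\Te^L+\Te^{-L})\,P(\Te)Y\,dt
$$
converges in $\op^{-M}$. Between eigenvectors of $Q$ with eigenvalues $\nu$ and $\nu'$, the map $\Te^w$ multiplies the matrix entry by $e^{wx}$, where $x=\ln(\nu/\nu')$. Comparing entries shows that the integral equals $\Te^w(Y)-r_w(\Te)Y$. The same argument with $x^k$ in place of $e^{wx}$ gives the second congruence. \cqfd

\begin{proposition}\label{pscal}
Assume that $\Ac$ is generated by elements $a$ with the following property: for every $M$ there is a polynomial $P$ with positive real roots such that $P(\Te)a\in\op^{-M}$. If the zeta-functions of the elements of $\Bc_0$ extend as in Definition \ref{ddim}, then the dimension spectrum is discrete and Theorem \ref{tloc} holds.
\end{proposition}
{\it Proof:} Take $M>p+\varepsilon$. Since $\Te^{it}$ is multiplicative, Lemma \ref{lschur} shows that every element of $\Bc$ is congruent to an element of $\Bc_0$ modulo $\op^{-M}$. The zeta-function of the difference is holomorphic for $\re z>-\varepsilon$. \cqfd

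\begin{example}\textup{Suppose that $\Ac$ is generated by eigenvectors $\si(a)=\mu a$, with $\mu>0$, whose iterated twisted commutators $\nabla^k(a)$ belong to $\op^0$. Here $\nabla(X)=|D|X-\mu X|D|$. This is the situation of a regular untwisted triple ($\mu=1$), and more generally of a twist by scaling automorphisms. Since $(\Te-\mu)^Ma=\nabla^M(a)|D|^{-M}$, Proposition \ref{pscal} applies with $P(y)=(y-\mu)^M$. Lemma \ref{lschur} gives the asymptotic expansion
$$
\delta(a)\sim(\ln\mu)\,a+\sum_{k\geq1}\frac{(-1)^{k-1}}{k\,\mu^k}\,\nabla^k(a)\,|D|^{-k}\ ,
$$
and similar ones for the higher powers of $\delta$. Theorem \ref{tloc} thus becomes a formula in iterated twisted commutators. The term $(\ln\mu)\,a$ has no counterpart in the untwisted calculus. The next section shows that it can carry the whole index.}
\end{example}

\section{Exponential spectra}\label{sshi}

The following triples are of the same kind as the counterexamples of \cite{GMR}. Fix $\mu>1$. On $H=\ell^2(\zz)$, with basis $(e_j)$, let $u$ be the shift $ue_j=e_{j+1}$. Let $Fe_j=e_j$ for $j\geq0$ and $Fe_j=-e_j$ for $j<0$. Put $Qe_j=\mu^{|j|}e_j$ and $D=FQ$, and let $\Ac$ be the algebra generated by $u$, $u^{-1}$ and $F$. By a \emph{finite matrix} we mean one with finitely many non-zero entries.

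\begin{proposition}\label{pshi}
With $\si=\Te$, the quadruple $(\Ac,H,D,\si)$ is an odd regular twisted triple. It is $p$-summable for all $p>0$ and has simple dimension spectrum. Its residue cocycle is
$$
\varphi_1(a_0,a_1)=\tfrac12\,\tau_0\big(Fa_0\,\delta(a_1)\big)\ ,
$$
and $\varphi_1(u^{-1},u)=1$.
\end{proposition}
{\it Proof:} One has $\Te^w(u)=u\mu^{wF}$, and $\mu^{wF}$ is a linear combination of $1$ and $F$. Hence $\Ac\subset\op^0$ is stable under all $\Te^w$, and $\Bc=\Ac$. Each $[F,a]$ is a finite matrix, so $[D,a]_\si=[F,\si(a)]Q$ is one as well. Moreover $[|D|,a]_\si=0$. This proves regularity.

Modulo finite matrices, whose zeta-functions are entire, $\Ac$ is spanned by the operators $u^\ell$ and $u^\ell F$. Their zeta-functions vanish for $\ell\neq0$, while
$$
\zeta_1(z)=\frac{\mu^z+1}{\mu^z-1}\ ,\qquad \zeta_F(z)=1\ .
$$
So the dimension spectrum is simple, and $\tau_0(1)=2/\ln\mu$. In Theorem \ref{tloc} every term containing a factor $da$ vanishes, which leaves the stated cocycle. Finally $\delta(u)=(\ln\mu)\,uF$, so that $\varphi_1(u^{-1},u)=\frac12(\ln\mu)\,\tau_0(1)=1$. \cqfd\\

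This agrees with the index $-1$ of the unilateral shift. The logarithm coming from $\delta$ cancels the one in the residue, and this cancellation cannot be produced in any other way.

\begin{definition}
A \emph{logarithm-free formula} is a finite family of cochains of the form
$$
(a_0,\ldots,a_n)\mapsto\sum_jC_j\,\tau_{k_j}\big(W_j(a_0,\ldots,a_n)\big)\ .
$$
Here the sums are finite and $k_j\geq0$. Each $W_j$ is a word in $F$, real powers of $|D|$, and the operators $\si^m(a_i)$ with $m\in\zz$. The constants $C_j$, the integers $k_j$ and the words do not depend on the triple.
\end{definition}

Expanding the commutators shows that this class contains the formula of \cite{CM95} for a given summability and order of poles. It also contains every finite formula obtained by twisting its commutators by powers of $\si$, or by changing its coefficients.

\begin{theorem}\label{tlog}
No logarithm-free formula computes the index pairing of all odd, regular, $1$-summable twisted spectral triples with simple dimension spectrum.
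\end{theorem}
{\it Proof:} We test the formula on the triples of Proposition \ref{pshi}. Its pairing with $[u]$ is a finite combination, with universal coefficients, of terms $\tau_k(W(u^{-1},u,\ldots,u^{-1},u))$. Modulo finite matrices, $u$ commutes with $F$ and $Q^su=u\mu^{sF}Q^s$. Hence each word is congruent to
$$
u^\ell F^e\mu^{rF}Q^s\ ,
$$
where $\ell,e\in\zz$ and $r,s\in\rr$ depend on the word but not on $\mu$. Up to an entire function, its zeta-function is zero if $\ell\neq0$, and otherwise equals
$$
\frac{\mu^r+(-1)^e\mu^{-r}}{\mu^{z-s}-1}\ .
$$
Thus $\tau_k(W)$ vanishes unless $\ell=s=k=0$, in which case it is $(\mu^r+(-1)^e\mu^{-r})/\ln\mu$. The pairing is therefore $f(\mu)/\ln\mu$, where $f$ is a fixed finite linear combination of real powers of $\mu$. By Proposition \ref{pshi} it should equal $1$ for every $\mu>1$. Putting $\mu=e^t$, the function $t$ would be a finite linear combination of exponentials $e^{rt}$ on $(0,\infty)$, which is impossible. \cqfd

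\end{document}
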